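\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conventions}[theorem]{Conventions}
\numberwithin{equation}{subsection}

\newcommand{\on}{\operatorname}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sMbar}{\overline{\mathscr{M}}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ii}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}

\title[A short proof of the Mirror Theorem for the mirror quintic]
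{A Short Proof of the Mirror Theorem\\ for the Mirror Quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Shoemaker identified two flat connections of rank $204$: the
$A$ model of the mirror quintic orbifold along the hyperplane class, and
the $B$ model of the quintic along the Dwork pencil.
We derive their theorem from one localization identity, which attaches
to a quintic monomial a shift of the equivariant parameters of $\PP^4$.
The Fermat monomials determine the nontwisted sector, and each of the
other $100$ blocks follows from it by a substitution.
No quantum Lefschetz theorem and no earlier mirror theorem is assumed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction} \label{s:0}

\subsection{Mirror Theorem for the mirror quintic} \label{s:0.1}

Consider the pencil of threefolds $M_\psi = \{Q_\psi = 0\} \subset \PP^4$, where
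\[
 Q_\psi = x_0^5 + x_1^5 + x_2^5 + x_3^5 + x_4^5 - \psi x_0x_1x_2x_3x_4,
 \qquad \psi = e^{-t/5}.
\]
Let $G$ be the group of diagonal matrices of determinant one whose entries
are fifth roots of unity, and let $\bar G \cong (\ZZ/5\ZZ)^3$ be its quotient
by the scalars. The \emph{mirror quintic} is the orbifold $\cW = [M/\bar G]$,
where $M = M_0$ is the Fermat quintic. It is a hypersurface in
$\cY = [\PP^4/\bar G]$.

The prediction of Candelas--de la Ossa--Green--Parkes \cite{CDGP}, proved by
Givental \cite{aG} and Lian--Liu--Yau \cite{LLY}, expresses the curve counts of
$M$ through the periods of its mirror. Lee and Shoemaker \cite{LS} proved the
statement with the two spaces exchanged.

\begin{theorem}[$=$ Theorem~\ref{t:main}] \label{t:0.1}
After the mirror map $\tau = \tau(t)$, the Gauss--Manin connection on
$H^3(M_\psi)$ and the Dubrovin connection on $H^{even}_{CR}(\cW)$, restricted to
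the multiples $\tau H$ of the hyperplane class, have the same
$204 \times 204$ fundamental solution matrix in explicit frames.
\end{theorem}

We give a simpler proof, with the mirror map and the frames of \cite{LS}.
It rests on the following observation. In the $B$ model, new periods come from
multiplying the holomorphic form by a quintic monomial
$x_0^{r_0} \cdots x_4^{r_4}$ and raising the order of the pole.
The matching operation in the $A$ model is the substitution
\[
 \lambda_i \mapsto \lambda_i + \tfrac{r_i}{5} z
\]
in the torus-equivariant $J$-function of the nontwisted sector.
Theorem~\ref{t:shift} says that, up to an explicit factor, the result is the
fundamental solution applied to \emph{some} class of complex degree one.
There are so few such classes that this determines everything.

\subsection{Relation to earlier work} \label{s:0.2}

The proof in \cite{LS} has three parts. The two-point functions of $\cY$ are
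computed by a localization recursion. They are transferred to $\cW$ by the
orbifold quantum Lefschetz theorem \cite{CCIT1}, which depends on orbifold
quantum Riemann--Roch. The Picard--Fuchs equations are found case by case
with the diagrams of \cite{CDR, DGJ}.
The $A$ model can also be reached through the mirror theorem for toric stacks
together with quantum Lefschetz \cite{CCIT2, CCIT3, hI1}, or through quasimap
wall-crossing \cite{CCK, jW}.

None of these results is used here, and the classical Mirror Theorem is
reproved on the way. We assume only the foundations of orbifold
Gromov--Witten theory recalled in Section~\ref{s:1.2}, the virtual localization
formula \cite{GP}, and Griffiths' description of the cohomology of a
hypersurface \cite{pG}.

The closest earlier argument is Iritani's proof of the mirror theorem for toric
manifolds \cite{hI2}. It uses the shift operators of \cite{OP, BMO}, which lift
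Seidel's representation \cite{pS}. Our Theorem~\ref{t:shift} and its proof are
modeled on \cite[Theorem~3.14]{hI2}, and the idea of recovering an $I$-function
from a shift equation is also Iritani's.
Seidel elements attached to twisted sectors appear in work of Tseng--Wang
\cite{TW} and You \cite{fY}, and shift operators of orbifold quotients in
work of Gonz\'alez \cite{eG}. Graph spaces over a weighted projective line occur
in \cite{CCLT, CCK}. The changes of variables in Section~\ref{s:3.2} are those
of \cite{aG}, and expanding periods at the Fermat point is a classical device
(see e.g.\ \cite{CDGP}).
What we add is the form of the shift identity for the hypersurface, the
commutation argument that solves it, and the use of fractional shifts to
obtain the twisted sectors from the nontwisted one.

\subsection{Outline of the paper} \label{s:0.3}
Section~\ref{s:1} fixes notation. Section~\ref{s:2} proves the shift identity,
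and Section~\ref{s:3} deduces the $A$ model of $\cW$ from it.
Section~\ref{s:4} computes the $B$ model of $M$.
The two are compared in Section~\ref{s:5}.

\section{Quantum orbifold cohomology} \label{s:1}

\begin{conventions}
Cohomology has complex coefficients. The \emph{degree} of a class is half its
real degree plus its age. The variables $z$ and $\lambda_i$ have degree one.
Gromov--Witten invariants are integrals over the stacks of twisted stable maps
of \cite{AGV}, with $\psi$-classes taken on the coarse curve.
The Poincar\'e pairing is an integral over the inertia stack.
The Novikov variable is set to $1$, and $\langle c \rangle$ is the fractional
part of $c$.
\end{conventions}

\subsection{Chen--Ruan cohomology of $\cW$} \label{s:1.1}

We write $g \in G$ as $(r_0, \ldots, r_4)$, with $0 \le r_i \le 4$ and
$5 \mid \sum r_i$, when its entries are $e^{2\pi\sqrt{-1}\, r_i/5}$.
Its image in $\bar G$ is $[g]$. The sector $\cY_g$ is the quotient by $\bar G$
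of the subspace $\{x_i = 0 \text{ whenever } r_i \neq 0\}$, and its age is
$\sum r_i/5$. The sectors $\cY_h$ with $[h] = [g]$ correspond to the components
of the fixed locus $(\PP^4)^g$. Their total cohomology is therefore
$H^*((\PP^4)^g)$.

Put $\cW_g = \cW \cap \cY_g$. If $g$ has $\mu$ zero entries, then $\cW_g$ is
empty for $\mu \le 1$. For $\mu \ge 2$ it is the quotient of a Fermat threefold,
of a Fermat curve, or of five points forming one orbit. In each case its even
cohomology has the basis $H^k \ii_g$, $0 \le k \le \mu - 2$.
Here $\ii_g$ is the fundamental class of the sector, taken to be $0$ if the
sector is empty. In particular the restriction
$\iota^* : H^*_{CR}(\cY) \to H^{even}_{CR}(\cW)$ is onto.

Let $\Gamma$ be the set of $g$ with at least two zero entries and age at most
one. Let $V_g$ be the even cohomology of the union of the $\cW_h$ with
$[h] = [g]$. Listing the tuples with at least two zeros gives
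\[
 H^{even}_{CR}(\cW) = \bigoplus_{g \in \Gamma} V_g ,
\]
with the following blocks.
\[
\begin{array}{|c|c|c|} \hline
 g \text{ up to permutation} & \text{number} & \text{basis of } V_g \\ \hline
 e = (0,0,0,0,0) & 1 & 1,\ H,\ H^2,\ H^3 \\
 (0,0,0,1,4) & 20 & \ii_g,\ H\ii_g \\
 (0,0,0,2,3) & 20 & \ii_g,\ H\ii_g \\
 (0,0,1,1,3) & 30 & \ii_g,\ \ii_{(4,4,0,0,2)} \\
 (0,0,2,2,1) & 30 & \ii_g,\ \ii_{(3,3,0,0,4)} \\ \hline
\end{array}
\]
For $g \neq e$ the two basis vectors have degrees $1$ and $2$.
In every case $n_g := \dim V_g$ is the number of elements of
$\{0, \ldots, 4\}$ which are not entries of $g$, and $\sum n_g = 204$.

\subsection{Generating functions} \label{s:1.2}

Let $T = (\CC^*)^5$ act on $\PP^4$ so that, at the coordinate point $p_j$, the
class $H$ restricts to $\lambda_j$ and the tangent weights are
$\lambda_j - \lambda_i$.
The bundle $\sO(5)$ on $\cY$ is generated by the invariant sections $x_i^5$, so
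it is nef and comes from the coarse space. Hence the spaces
$H^0(C, f^*\sO(5))$ form a vector bundle $E$ on each moduli stack of genus zero
stable maps. Let $E' \subset E$ be the subbundle of sections vanishing at the
last marked point, so that $e(E) = ev_{last}^*(5H)\, e(E')$.

We use two theories. One is the Gromov--Witten theory of $\cW$, on
$H^{even}_{CR}(\cW)$. The other, which we call the \emph{ambient theory}, is the
$T$-equivariant theory of $\cY$ with $e(E)$ inserted in all invariants and $5H$
inserted in the pairing. In either theory, define operators $L$ and $\bJ$ by
\[
 (L\alpha, \beta) = (\alpha, \beta) + \sum_{d > 0} e^{d\tau}
 \Big\langle \frac{\alpha}{-z - \psi_1}, \beta \Big\rangle_{0,2,d},
 \qquad \bJ = e^{\tau H/z} L^{-1}.
\]
A superscript $\cW$ or $\cY$ indicates the theory.
Since $\sO(5)$ is anticanonical, the dimension formula shows that $L$ and $\bJ$
preserve degrees. We quote two standard facts.

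\begin{enumerate}
\item[(a)] The inverse of $L$ is the adjoint of $L|_{z \mapsto -z}$, and
\begin{equation} \label{e:qde}
 z \partial_\tau (\bJ \alpha) = \bJ (H *_\tau \alpha)
\end{equation}
for constant $\alpha$, where $*_\tau$ is the quantum product at $\tau H$.
These are formal consequences of the string, divisor and topological recursion
relations; see \cite[Section~6]{aG}, \cite[Sections~1--2]{rP} and
\cite[Proposition~2.1]{hI1}.
\item[(b)] The virtual class of $\sMbar_{0,n}(\cW, d)$ pushes forward to
$e(E) \cap [\sMbar_{0,n}(\cY, d)]^{vir}$ \cite{KKP}. Consequently
(see \cite[Proposition~2.4]{hI1})
\begin{equation} \label{e:restrict}
 \iota^* \circ \bJ^{\cY}|_{\lambda = 0} = \bJ^{\cW} \circ \iota^* .
\end{equation}
\end{enumerate}

The Dubrovin connection of $\cW$ along $\tau H$ is
$\nabla^z_\tau = \partial_\tau - z^{-1} H *_\tau$. The pairing identifies its
dual with $\nabla^{-z}_\tau$. For a basis $\{T_i\}$ of $H^{even}_{CR}(\cW)$,
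equation \eqref{e:qde} shows that the sections $s_i$ defined by
\begin{equation} \label{e:flat}
 (s_i(\tau, z), \alpha) = (T_i, \bJ^{\cW} \alpha)
\end{equation}
form a basis of $\nabla^z$-flat sections. The functions
$J^{\cW}_g := \bJ^{\cW} \ii_g$ are the rows of the small $J$-matrix of \cite{LS}.

\begin{lemma} \label{l:cyclic}
Let $[g]$ generate $\mu_m \subset \bar G$, where $m = 1$ or $5$, and put
$\cX = [\PP^4/\mu_m]$. Then $L^{\cY}$ preserves the summand $H^*_T((\PP^4)^g)$
belonging to $[g]$, and on it
\begin{equation} \label{e:L}
 L^{\cY} \alpha = \alpha + \sum_{d > 0} e^{d\tau}\, ev_{2*} \Big(
 \frac{m\, ev_1^*\alpha}{-z - \psi_1}\, e(E') \cap [\sMbar_{0,2}(\cX, d)]^{vir} \Big).
\end{equation}
Here the markings have monodromies $[g]$ and $[g]^{-1}$, and both evaluation
maps take values in the variety $(\PP^4)^g$.
\end{lemma}

\begin{proof}
A map to $\cY$ carries a $\bar G$-torsor. Its monodromies on each rational
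component have product one, and they are inverse on the two branches of a node.
Working inward from the leaves of the dual tree, we see that they are
$[g]^{\pm 1}$ along the chain joining the markings and trivial elsewhere.
So the map lifts to $\cX$ in $|\bar G|/m$ ways. Passing from $\cY$ to $\cX$ thus
multiplies the invariants and the pairing by the same number, and does not
change $L$. The pairing of $\cX$ is
$\frac1m \int_{(\PP^4)^g} 5H \alpha \beta$, which gives \eqref{e:L}.
\end{proof}

By \eqref{e:L}, the coefficients of $L^{\cY}$ and $\bJ^{\cY}$, expanded in
$1/z$, are polynomial in $\lambda$. By localization, the coefficient of each
$e^{d\tau}$ in $L^{\cY}$ is the expansion of a rational function of
$(\lambda, z)$. We use both descriptions.

On the nontwisted sector put $J := \bJ^{\cY} 1$. Fact (a) and the string
equation give $\bJ^{\cY} H = z \partial_\tau J$ and
\begin{equation} \label{e:Z}
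 J = e^{\tau H/z} Z, \qquad
 Z = 1 + \sum_{d > 0} e^{d\tau}\, ev_* \Big( \frac{e(E')}{z(z - \psi_1)}
 \cap [\sMbar_{0,1}(\PP^4, d)] \Big).
\end{equation}

\section{Shifts of the $J$-function of $[\PP^4/\bar G]$} \label{s:2}

\subsection{Shift operators} \label{s:2.1}

For rational $c > -1$ set
\[
 [x]_c = \prod_{\substack{0 < b \le c \\ \langle b \rangle = \langle c \rangle}} (x + bz),
 \qquad \text{and set} \quad [x]_{-1} = \frac1x .
\]
Then $[x]_c$ has degree $\lceil c \rceil$, and
\begin{equation} \label{e:cocycle}
 [x]_c\, [x + cz]_n = [x]_{c+n} \qquad (n \in \ZZ_{\ge 0}).
\end{equation}

Let $x^r$ be a quintic monomial other than $x_0x_1x_2x_3x_4$. Put $a = r/5$, let
$g \in G$ be the reduction of $r$ modulo $5$, and let $m$ be the order of $[g]$.
Thus $m = 1$ for the monomials $x_i^5$ and $m = 5$ otherwise.
A localized equivariant class $U$, on $\PP^4$ or on $(\PP^4)^g$, is the same as
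the list of its five restrictions $U_j = U|_{p_j}$.

\begin{definition}
The operator $\cS_r$ takes classes on $\PP^4$ to classes on $(\PP^4)^g$ by
\[
 (\cS_r U)_j = \Delta_j \cdot U_j(\lambda + az), \qquad
 \Delta_j = \frac{[5\lambda_j]_{r_j}}{\prod_i [\lambda_j - \lambda_i]_{a_j - a_i}} .
\]
\end{definition}

It commutes with $\partial_\tau$ and with multiplication by functions of
$\tau$ alone.

\begin{theorem} \label{t:shift}
There is a class $\Theta_r \in H^*_T((\PP^4)^g)[z][[e^{\tau/m}]]$, homogeneous
of degree one, such that
\[
 \cS_r J = \bJ^{\cY} \Theta_r .
\]
\end{theorem}

The content of the theorem is that $\Theta_r$ has no denominators in $\lambda$
or $z$.

\subsection{Proof of Theorem~\ref{t:shift}} \label{s:2.2}

We define $\Theta_r$ as a proper push-forward and then compute it by
localization.

\subsubsection{The space of sections}
Let $\Sigma = \PP(m,1)$, with coordinates $[y_0 : y_1]$. The point
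$0 = \{y_0 = 0\}$ is ordinary, and $\infty = \{y_1 = 0\}$ has isotropy $\mu_m$.
Let $\CC^*$ rescale $y_1$, and let $z$ be the weight of $T_0\Sigma$.
For $c \in \frac1m \ZZ$, the line bundle $N_c = \sO_\Sigma(mc)$ has degree $c$,
weight $cz$ at $0$, and weight $0$ at $\infty$.
For $c \ge -1$ we have $H^1(N_c) = 0$, and the monomials
$y_0^{c-b} y_1^{mb}$ show that
\begin{equation} \label{e:weights}
 H^0(N_c) \text{ has the weights } bz, \qquad
 0 \le b \le c, \quad \langle b \rangle = \langle c \rangle .
\end{equation}

Let $\cE \to \Sigma$ be the bundle of lines in $\bigoplus_i N_{-a_i}$, with $T$
acting along the fibers. The fiber over $0$ is $\PP^4$ with equivariant
parameters $\lambda + az$. The fiber over $\infty$ is $\cX = [\PP^4/\mu_m]$ with
parameters $\lambda$. The point $p_j$ defines a section $\sigma_j$.
On it, $\sO(1)$ is $N_{a_j}$ with $T$-weight $\lambda_j$, and the normal bundle
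is $\bigoplus_{i \neq j} N_{a_j - a_i}$ with $T$-weights $\lambda_j - \lambda_i$.
In particular $\sigma_j$ has monodromy $[g]^{-1}$ at $\infty$.
The $x_i^5$ are sections of $\sO(5) \otimes N_{-r_i}$ without common zeros.
Since the $r_i$ are nonnegative integers, $\sO(5)$ is nef and comes from the
coarse space of $\cE$.

Let $\cG_d$ be the proper stack of one-pointed genus zero stable maps to $\cE$
which have degree one over $\Sigma$, degree $d$ against $\sO(1)$, and marked
point over $\infty$. Such a map has a unique horizontal component, and by
representability this component is isomorphic to $\Sigma$.
If $m = 1$, the condition on the marking is imposed on the virtual class by
Gysin pullback. If $m = 5$ it is automatic: the orbifold point of $\Sigma$ is
either the marking or a node, and a tree attached at this node must contain the
marking by the monodromy argument of Lemma~\ref{l:cyclic}.
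In both cases the marking has monodromy $[g]^{-1}$ and gives a map
$ev : \cG_d \to (\PP^4)^g$. The vector bundle $E'$ is defined as before. Set
\[
 \Theta_r = \sum_{d \ge 0} e^{d\tau}\, ev_* \big( e(E') \cap [\cG_d]^{vir} \big)
 \in H^*_T((\PP^4)^g)[z][[e^{\tau/m}]] .
\]

\subsubsection{Localization}
A map fixed by $T \times \CC^*$ has the form $C_0 \cup \sigma_j \cup C_\infty$.
Here $C_0$ and $C_\infty$ are $T$-fixed elements of $\sMbar_{0,1}(\PP^4, d_0)$ and
$\sMbar_{0,2}(\cX, d_\infty)$, lying in the two special fibers and attached to
$\sigma_j$ at their first markings. We have $d = d_0 + a_j + d_\infty$, and a
piece of degree zero is absent.
Gluing is a fiber product over the rigidified inertia stack
\cite[Section~5]{AGV}, whose relevant part is the variety $(\PP^4)^g$.
So the fixed locus is the product of the fixed loci for $C_0$ and $C_\infty$,
with no further automorphisms.

On this locus $E'$ has a filtration with three quotients: the bundle $E'$ of
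$C_0$, the sections over $\sigma_j$ vanishing at $\infty$, and the bundle $E'$ of
$C_\infty$. The normalization sequence splits the virtual tangent space into
those of $C_0$ and $C_\infty$ and the terms listed below, all of which have
nonzero weights. The contributions to the localization formula \cite{GP} are
as follows.

$\bullet$ \emph{The section.}
Let $\epsilon_j$ be the Euler class of $T_{p_j} (\PP^4)^g$, that is, the product
of $\lambda_j - \lambda_i$ over the $i \neq j$ with $a_j - a_i \in \ZZ$.
By \eqref{e:weights}, the normal bundle of $\sigma_j$ has no $H^1$, and its $H^0$
has Euler class $\epsilon_j \prod_i [\lambda_j - \lambda_i]_{a_j - a_i}$.
The sections of $\sO(5)|_{\sigma_j}$ vanishing at $\infty$ have Euler class
$[5\lambda_j]_{r_j}$. The contribution is $e^{a_j \tau} \Delta_j/\epsilon_j$.

$\bullet$ \emph{The curve $C_0$.}
Moving the node along $\Sigma$ and smoothing it give the denominator
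$z(z - \psi_1)$. The matching condition at the node gives the numerator
$e(T_{p_j}\PP^4)$. Summing over all $C_0$, including the absent one, we get the
localization formula for the restriction to $p_j$ of $Z$ in \eqref{e:Z}.
The parameters are those of the fiber over $0$, so the contribution is
$Z_j(\lambda + az)$.

$\bullet$ \emph{The curve $C_\infty$.}
This node cannot move along $\Sigma$. It has isotropy $\mu_m$, so smoothing it
gives the denominator $(-z - \psi_1)/m$. The matching condition gives the
numerator $\epsilon_j = ev_1^*[p_j]$, where $[p_j] \in H^*_T((\PP^4)^g)$ is the
class of the point. If $C_\infty$ is absent, $ev_*$ gives $[p_j]$ itself.
By \eqref{e:L}, the sum over all $C_\infty$ pushes forward to $L^{\cY}[p_j]$.

Now $[p_j]/\epsilon_j$ restricts to $1$ at $p_j$ and to $0$ at the other fixed
points. Also, the substitution $\lambda \mapsto \lambda + az$ multiplies
$e^{\tau\lambda_j/z}$ by $e^{a_j\tau}$. Therefore
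\[
 \Theta_r = L^{\cY} \Big( \sum_j e^{a_j\tau} \Delta_j\, Z_j(\lambda + az)\,
 \frac{[p_j]}{\epsilon_j} \Big) = L^{\cY} e^{-\tau H/z} \cS_r J ,
\]
which is the required identity.

Finally, the sector containing $p_j$ has age $\sum_i \langle a_i - a_j \rangle$.
So $\cS_r J$, and with it $\Theta_r$, has degree
\[
 r_j - \sum_i \lceil a_j - a_i \rceil + \sum_i \langle a_i - a_j \rangle
 = 5a_j - \sum_i (a_j - a_i) = 1 .
\]
This proves the theorem. \qed

\section{$A$ model of the mirror quintic $\cW$} \label{s:3}

\subsection{$J$-functions of $\cW$} \label{s:3.1}

Let $g = (r_0, \ldots, r_4) \in \Gamma$ and $a_i = r_i/5$.
For $d \in \frac15\ZZ$, let $g(d) \in G$ have the entries $r_i - 5d$ modulo $5$.
Define the $V_g$-valued function
\begin{equation} \label{e:I}
 I_g(t,z) = e^{tH/z} \sum_{d \in \frac15 \ZZ_{\ge 0}} e^{dt}\,
 \frac{[5H]_{5d}}{\prod_i [H]_{d - a_i}}\, \ii_{g(d)} .
\end{equation}
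This one formula covers the three types of $I$-functions in \cite{LS}.
It converges for $|e^t| < 5^{-5}$.
Let $F_g(t) = 1 + O(e^t)$ be the coefficient of $\ii_g$ in $I_g$.
The \emph{mirror map} $\tau(t) = t + O(e^t)$ is defined by
\[
 I_e(t,z) = F_e(t) \big( 1 + \tau(t) H/z + O(z^{-2}) \big).
\]

\begin{theorem} \label{t:A}
For every $g \in \Gamma$,
\[
 J^{\cW}_g(\tau(t), z) = \frac{I_g(t,z)}{F_g(t)} .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{t:A}} \label{s:3.2}

Put $\Lambda = \lambda_0 + \cdots + \lambda_4$, and note that every shift
$\cS_r$ sends $\Lambda$ to $\Lambda + z$. On $\PP^4$ consider
\[
 I^T = e^{tH/z} \sum_{d \in \ZZ_{\ge 0}} e^{dt}\,
 \frac{[5H]_{5d}}{\prod_i [H - \lambda_i]_d} .
\]
By \eqref{e:cocycle},
\begin{equation} \label{e:SI}
 (\cS_r I^T)_j = e^{t\lambda_j/z} \sum_{d \in a_j + \ZZ_{\ge 0}} e^{dt}\,
 \frac{[5\lambda_j]_{5d}}{\prod_i [\lambda_j - \lambda_i]_{d - a_i}} .
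\end{equation}
We first use the five Fermat monomials to recover Givental's theorem.

\begin{proposition} \label{p:untwisted}
There are a change of variable $t = \tau + O(e^\tau)$ and series
$\phi, \kappa \in 1 + e^\tau \CC[[e^\tau]]$ such that
$I^T = \phi\, \kappa^{-\Lambda/z} J$.
\end{proposition}

\begin{proof}
Write $\cS_i$ and $\Theta_i$ for the operator and the class attached to $x_i^5$.
For $j \neq i$ the factor $\Delta_j$ is $\lambda_j - \lambda_i$, while
$e^{-\tau\lambda_i/z}(\cS_i J)_i$ is divisible by $e^\tau$.
Hence $\Theta_i = H - \lambda_i + O(e^\tau)$.
By Theorem~\ref{t:shift}, $\Theta_i$ is linear in $H$, $\lambda$ and $z$.
Symmetry under permutations of the coordinates then gives
\[
 \Theta_i = \kappa \cdot (\kappa_1 H - \lambda_i + \kappa_2 \Lambda + \kappa_3 z),
\]
with series $\kappa, \kappa_1 = 1 + O(e^\tau)$ and
$\kappa_2, \kappa_3 = O(e^\tau)$ in $\CC[[e^\tau]]$ that do not depend on $i$.
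Since $\bJ^{\cY} H = z\partial_\tau J$, the theorem reads
\[
 \cS_i J = \kappa \cdot
 (\kappa_1 z \partial_\tau - \lambda_i + \kappa_2 \Lambda + \kappa_3 z) J .
\]
Define $t$ and $\phi$ by $\partial_t = \kappa_1 \partial_\tau$ and
$\partial_t \log \phi = \kappa_3$, and put $K = \phi\, \kappa^{-\Lambda/z} J$.
The shift divides $\kappa^{-\Lambda/z}$ by $\kappa$, so
\begin{equation} \label{e:K}
 \cS_i K = (D - \lambda_i) K, \qquad D = z\partial_t + \gamma \Lambda, \qquad
 \gamma = \kappa_2 + \partial_t \log \kappa .
\end{equation}

We claim that $\gamma = 0$. Applying \eqref{e:K} twice,
\begin{align*}
 \cS_0 \cS_1 K &= (D + \gamma z - \lambda_1)(D - \lambda_0) K, \\
 \cS_1 \cS_0 K &= (D + \gamma z - \lambda_0)(D - \lambda_1) K .
\end{align*}
At $p_2$ both left sides equal $(\lambda_2 - \lambda_0)(\lambda_2 - \lambda_1)$
times $K_2$ with $\lambda_0$ and $\lambda_1$ increased by $z$.
Subtracting gives $\gamma z (\lambda_1 - \lambda_0) K_2 = 0$, and the claim
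follows.

Now restrict the $j$-th equation of \eqref{e:K} to $p_j$:
\[
 (\cS_j K)_j = (z\partial_t - \lambda_j) K_j .
\]
Write $K_j = e^{t\lambda_j/z} \sum_{d \ge 0} K_{j,d}\, e^{dt}$, where
$K_{j,0} = 1$. The equation says that $dz\, K_{j,d}$ is $\Delta_j$ times the
shift of $K_{j,d-1}$, so it determines $K_j$.
By \eqref{e:SI} and $[0]_d = dz\,[0]_{d-1}$ for $d \geq 1$, the series $I^T_j$
satisfies the same equation. Hence $K = I^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Expand the identity of Proposition~\ref{p:untwisted} in $1/z$, set
$\lambda = 0$, and apply \eqref{e:restrict}. This gives $I_e = \phi J^{\cW}_e$.
By \eqref{e:Z} we have $J^{\cW}_e = 1 + \tau H/z + O(z^{-2})$. So $\phi = F_e$,
and the change of variable is the mirror map.

For $g \neq e$, apply instead $\cS_r$ with $r = g$ to
Proposition~\ref{p:untwisted}. The point $p_j$ lies in the sector $g(d)$ exactly
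when $d - a_j \in \ZZ$. Thus \eqref{e:SI} and Theorem~\ref{t:shift} give the
following identity on $(\PP^4)^g$:
\[
 e^{tH/z} \sum_{d \in \frac15\ZZ_{\ge 0}} e^{dt}\,
 \frac{[5H]_{5d}}{\prod_i [H - \lambda_i]_{d - a_i}}\, \ii_{g(d)}
 = \phi\, \kappa^{-1 - \Lambda/z}\, \bJ^{\cY} \Theta_r .
\]
Every factor in a denominator has the form $H - \lambda_i + bz$ with $b > 0$.
We may therefore again expand in $1/z$, set $\lambda = 0$, and restrict to $\cW$:
\[
 I_g = \phi\, \kappa^{-1}\, \bJ^{\cW} \big( \iota^* \Theta_r|_{\lambda = 0} \big).
\]
The class in parentheses has degree one and coefficients in $V_g[z]$.
Since $V_g$ lives in degrees $1$ and $2$, this class is a scalar series times
$\ii_g$. So $I_g$ is a scalar series times $J^{\cW}_g = \ii_g + O(1/z)$, and the
scalar must be $F_g$.
\end{proof}

\begin{remark}
As a check, take $g = (0,0,1,1,3)$ and $h = (4,4,0,0,2)$. The term $d = 1/5$ of
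$I_g$ is $25\, e^{t/5} \ii_h/z$. Since $(\ii_h, \ii_{h^{-1}}) = 1/25$, the theorem
gives $\langle \ii_{h^{-1}}, \ii_g \rangle^{\cW}_{0,2,1/5} = 1$.
This agrees with the geometry. The $25$ lines of $M$ joining the five points
over $\cW_g$ to the five points over $\cW_h$ form one free orbit of
$\bar G/\mu_5$.
\end{remark}

\section{$B$ model of the Fermat quintic $M$} \label{s:4}

\subsection{Picard--Fuchs equations for $M_\psi$} \label{s:4.1}

Let $\sH$ be the bundle with fibers $H^3(M_\psi)$ over $\{\psi^5 \neq 5^5\}$,
with its Gauss--Manin connection $\nabla^{GM}$. Put
$\Omega_0 = \sum_i (-1)^i x_i\, dx_0 \cdots \widehat{dx_i} \cdots dx_4$.
For $g = (r_0, \ldots, r_4) \in \Gamma$ we use the sections of \cite{LS},
\[
 \omega_g = \Res \frac{\psi\, x_0^{r_0} \cdots x_4^{r_4}}{Q_\psi^{\on{age}(g) + 1}}\,
 \Omega_0 .
\]
Define coprime monic polynomials $u_g$ and $v_g$, both of degree $n_g$, by
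\begin{equation} \label{e:uv}
 \frac{u_g(x)}{v_g(x)} = \frac{\prod_{i=0}^4 (x - r_i/5)}{\prod_{c=0}^4 (x - c/5)} .
\end{equation}
The roots of $v_g$ are the numbers $c/5$ for which $c$ is not an entry of $g$.
Let
\[
 P_g = u_g(\partial_t) - 5^5\, v_g(\partial_t) \circ e^t .
\]
This operator has order $n_g$ and leading coefficient $1 - 5^5 e^t$.

\begin{theorem} \label{t:B}
There is a decomposition $\sH = \bigoplus_{g \in \Gamma} \sH_g$ into flat
subbundles such that $\omega_g$ is a section of $\sH_g$, and the coordinates of
$\omega_g$ in a flat frame of $\sH_g$ form a basis of solutions of $P_g$.
\end{theorem}

\subsection{Proof of Theorem~\ref{t:B}} \label{s:4.2}

We expand at the Fermat point. For $s \in \ZZ_{\ge 0}^5$ with $\sum s_i = 5k$, put
\[
 \eta_s = k!\, \Res \frac{x^s\, \Omega_0}{Q_0^{k+1}} \in H^3(M) .
\]
We use two results of Griffiths \cite{pG}. First, a monomial basis of the
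Jacobian ring in degrees divisible by $5$ gives a basis of $H^3(M)$.
Here this basis consists of the $204$ classes $\eta_s$ with all $s_i \le 3$.
Second, for $A$ homogeneous of degree $5k - 4$, the forms
$k A\, (\partial_i Q_0)\, \Omega_0/Q_0^{k+1}$ and
$(\partial_i A)\, \Omega_0/Q_0^k$ have the same residue class.
Taking $A$ to be a monomial, and writing $\delta_i$ for the $i$-th unit vector,
we get
\begin{equation} \label{e:eta}
 \eta_{s + 5\delta_i} = \frac{s_i + 1}{5}\, \eta_s, \qquad
 \eta_s = 0 \ \text{ if some } s_i = 4 .
\end{equation}

Trivialize $\sH$ near $\psi = 0$ by parallel transport. The periods of a residue
are integrals over fixed tubes in $\PP^4 \setminus M$, so we may expand the
integrand in $\psi$. With $\delta = (1,1,1,1,1)$ this gives
\[
 \omega_g = \sum_{n \ge 1} \psi^n w_n, \qquad
 w_n = \frac{\eta_{r + (n-1)\delta}}{(n-1)!} .
\]
By \eqref{e:eta},
$5^5\, n(n+1) \cdots (n+4)\, w_{n+5} = \prod_i (n + r_i)\, w_n$.
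In view of \eqref{e:uv}, for $n \ge 1$ this is
\begin{equation} \label{e:rec}
 u_g(-n/5)\, w_n = 5^5\, v_g(-n/5)\, w_{n+5} .
\end{equation}

Consider the initial terms $w_{5-c}$, $0 \le c \le 4$. If $c = r_i$ for some
$i$, then the $i$-th exponent is $4$ and $w_{5-c} = 0$. Otherwise
$v_g(c/5) = 0$. So \eqref{e:rec} holds for all $n \in \ZZ$ if we put $w_n = 0$
for $n \le 0$. Since $\psi^n = e^{-nt/5}$, this says that $P_g\, \omega_g = 0$.

If $c$ is not an entry of $g$, then by \eqref{e:eta} the vector $w_{5-c}$ is a
nonzero multiple of the basis class $\eta_s$ with
$s + \delta \equiv r - c\delta \pmod 5$. This $s$ determines $[g]$, hence
$g \in \Gamma$, hence $c$. There are $\sum n_g = 204$ such pairs $(g,c)$, so the
vectors $w_{5-c}$, for all $g$ together, form a basis of $H^3(M)$.
Let $\sH_g$ be spanned by the $n_g$ of them that belong to $g$.
By \eqref{e:rec},
\[
 \omega_g = \sum_{c \notin \{r_0, \ldots, r_4\}} f_c(\psi)\, w_{5-c}, \qquad
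 f_c = \psi^{5-c} \big( 1 + O(\psi^5) \big).
\]
The $f_c$ are $n_g$ linearly independent solutions of $P_g$.
This proves the theorem near $\psi = 0$. It persists under analytic
continuation, and $\sH_g$ is single valued because, for $\psi \neq 0$, it is
spanned by $\omega_g$ and its derivatives. \qed

\section{Mirror Theorem for the mirror quintic: $A(\cW) \equiv B(M)$} \label{s:5}

From now on $z$ is a fixed nonzero number and $\on{Re} t \ll 0$.

\subsection{Comparison of generating functions} \label{s:5.1}

\begin{lemma} \label{l:solutions}
The $n_g$ components of $I_g(t,z)$ form a basis of solutions of $P_g$.
\end{lemma}

\begin{proof}
Write $I_g = \sum_d e^{(d + H/z)t}\, C_d$. For $d \ge 1$, formulas \eqref{e:I} and
\eqref{e:uv} give
\[
 u_g(d + H/z)\, C_d = 5^5\, v_g(d + H/z)\, C_{d-1} .
\]
Let $0 \le d < 1$, and suppose that $5d$ occurs $\mu$ times in $g$.
If $\mu \le 1$ then $C_d = 0$. If $\mu \ge 2$, then $u_g$ vanishes to order
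$\mu - 1$ at $d$, and $H^{\mu - 1} \ii_{g(d)} = 0$.
In both cases $u_g(d + H/z)\, C_d = 0$. Hence $P_g I_g = 0$.

When $\mu \ge 2$, the coefficient of $\ii_{g(d)}$ in $C_d$ is nonzero.
So for $0 \le k \le \mu - 2$, the component of $I_g$ along $H^k \ii_{g(d)}$
begins with $e^{dt}$ times a polynomial in $t$ of degree exactly $k$.
These components are therefore linearly independent.
\end{proof}

\begin{lemma} \label{l:convergence}
The series $\bJ^{\cW}$ and $H *_\tau$ converge for $\on{Re} \tau \ll 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:cyclic} and \eqref{e:restrict}, $\bJ^{\cW}$ preserves each
$V_g$. By homogeneity it is unipotent and triangular in the bases of
Section~\ref{s:1.1}, so it fixes the last vector of each basis.
The columns $J^{\cW}_g$ converge by Theorem~\ref{t:A}, and so does
$\bJ^{\cW} H = z\partial_\tau J^{\cW}_e$. Only $\bJ^{\cW} H^2$ remains.
Write $H *_\tau H = Y H^2$ with $Y = 1 + O(e^\tau)$. Then
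$Y \bJ^{\cW} H^2 = (z\partial_\tau)^2 J^{\cW}_e$ converges, and so does its
$H^2$-component, which is $Y$. Thus $\bJ^{\cW}$ converges, and $H *_\tau$
converges by \eqref{e:qde}.
\end{proof}

\subsection{The full correspondence} \label{s:5.2}

For $g \in \Gamma$ and $0 \le k < n_g$, put
\[
 \phi_{g,k} = \big( \nabla^{GM}_t \big)^k \frac{\omega_g}{F_g}, \qquad
 T_{g,k} = \Big( \frac{d\tau}{dt}\, \nabla^{-z}_\tau \Big)^k \ii_g .
\]

\begin{theorem} \label{t:main}
There is a unique isomorphism of flat bundles
\[
 \on{Mir} : (\sH, \nabla^{GM}) \longrightarrow
 \tau^* \big( H^{even}_{CR}(\cW), \nabla^{-z} \big)
\]
which sends $\omega_g/F_g$ to $\ii_g$ for all $g \in \Gamma$.
The sections $\phi_{g,k}$ and $T_{g,k}$ are frames of the two bundles.
For a suitable basis $\{\gamma_i\}$ of locally constant $3$-cycles with complex
coefficients,
\[
 \int_{\gamma_i} \phi_{g,k} = \big( s_i(\tau(t), z),\, T_{g,k} \big)
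 \qquad \text{for all } i, g, k .
\]
That is, the $204 \times 204$ fundamental solution matrices of $\nabla^{GM}$ and
$\nabla^z$ agree after the mirror map.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:B} and Lemma~\ref{l:solutions}, the flat coordinates of
$\omega_g$ and the components of $I_g$ are two bases of solutions of $P_g$.
They differ by an invertible constant matrix. Summing over $g$, we obtain an
isomorphism $\Phi$ from $\sH$ to the trivial bundle with fiber
$H^{even}_{CR}(\cW)$, which takes $\nabla^{GM}_t$ to $\partial_t$ and $\omega_g$
to $I_g$. Set
\[
 \on{Mir} = (\bJ^{\cW})^{-1} \circ \Phi .
\]
It is holomorphic by Lemma~\ref{l:convergence}, and it intertwines the
connections by \eqref{e:qde}. By Theorem~\ref{t:A} it sends $\omega_g/F_g$ to
$\ii_g$, hence $\phi_{g,k}$ to $T_{g,k}$.
The Wronskian of a basis of solutions of $P_g$ does not vanish, so the
$\phi_{g,k}$ form a frame. It follows that the $T_{g,k}$ form a frame and that
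$\on{Mir}$ is unique.

Finally, the functionals $(T_i, \Phi(\,\cdot\,))$ form a flat frame of the dual
of $\sH$. Let $\gamma_i$ be the corresponding cycles. By \eqref{e:flat},
\[
 \int_{\gamma_i} \phi_{g,k} = (T_i, \bJ^{\cW} T_{g,k}) = (s_i, T_{g,k}) . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber, A.~Vistoli,
\emph{Gromov--Witten theory of Deligne--Mumford stacks},
Amer. J. Math. 130 (2008).

\bibitem{BMO} A.~Braverman, D.~Maulik, A.~Okounkov,
\emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011).

\bibitem{CDGP} P.~Candelas, X.~de la Ossa, P.~Green, L.~Parkes,
\emph{A pair of Calabi--Yau manifolds as an exactly soluble superconformal theory},
Nuclear Phys. B 359 (1991).

\bibitem{CDR} P.~Candelas, X.~de la Ossa, F.~Rodriguez-Villegas,
\emph{Calabi--Yau manifolds over finite fields, I}, arXiv:hep-th/0012233.

\bibitem{CCK} D.~Cheong, I.~Ciocan-Fontanine, B.~Kim,
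\emph{Orbifold quasimap theory}, Math. Ann. 363 (2015).

\bibitem{CCIT1} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng,
\emph{Computing genus-zero twisted Gromov--Witten invariants},
Duke Math. J. 147 (2009).

\bibitem{CCIT2} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng,
\emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem{CCIT3} T.~Coates, A.~Corti, H.~Iritani, H.-H.~Tseng,
\emph{Some applications of the mirror theorem for toric stacks}, arXiv:1401.2611.

\bibitem{CCLT} T.~Coates, A.~Corti, Y.-P.~Lee, H.-H.~Tseng,
\emph{The quantum orbifold cohomology of weighted projective spaces},
Acta Math. 202 (2009).

\bibitem{DGJ} C.~Doran, B.~Greene, S.~Judes,
\emph{Families of quintic Calabi--Yau 3-folds with discrete symmetries},
Comm. Math. Phys. 280 (2008).

\bibitem{aG} A.~Givental, \emph{Equivariant Gromov--Witten invariants},
Internat. Math. Res. Notices (1996), no.~13.

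\bibitem{eG} E.~Gonz\'alez, \emph{Quantum Kirwan and shift operators},
arXiv:2612.20245.

\bibitem{GP} T.~Graber, R.~Pandharipande,
\emph{Localization of virtual classes}, Invent. Math. 135 (1999).

\bibitem{pG} P.~Griffiths,
\emph{On the periods of certain rational integrals I, II},
Ann. of Math. 90 (1969).

\bibitem{hI1} H.~Iritani, \emph{Quantum cohomology and periods},
Ann. Inst. Fourier 61 (2011); arXiv:1101.4512.

\bibitem{hI2} H.~Iritani, \emph{Shift operators and toric mirror theorem},
Geom. Topol. 21 (2017); arXiv:1411.6840.

\bibitem{KKP} B.~Kim, A.~Kresch, T.~Pantev,
\emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee},
J. Pure Appl. Algebra 179 (2003).

\bibitem{LS} Y.-P.~Lee, M.~Shoemaker,
\emph{A mirror theorem for the mirror quintic},
Geom. Topol. 18 (2014), 1437--1483; arXiv:1209.2487.

\bibitem{LLY} B.~Lian, K.~Liu, S.-T.~Yau, \emph{Mirror principle I},
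Asian J. Math. 1 (1997).

\bibitem{OP} A.~Okounkov, R.~Pandharipande,
\emph{The quantum differential equation of the Hilbert scheme of points in the plane},
Transform. Groups 15 (2010).

\bibitem{rP} R.~Pandharipande,
\emph{Rational curves on hypersurfaces (after A.~Givental)},
Ast\'erisque 252 (1998); arXiv:math/9806133.

\bibitem{pS} P.~Seidel,
\emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings},
Geom. Funct. Anal. 7 (1997).

\bibitem{TW} H.-H.~Tseng, D.~Wang,
\emph{Seidel representations and quantum cohomology of toric orbifolds},
arXiv:1211.3204.

\bibitem{jW} J.~Wang,
\emph{A mirror theorem for Gromov--Witten theory without convexity},
arXiv:1910.14440.

\bibitem{fY} F.~You,
\emph{Seidel elements and mirror transformations for toric stacks},
arXiv:1411.7732.

\end{thebibliography}

\end{document}
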